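\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\U}{{\bf U}}
\newcommand{\E}{{\bf E}}
\newcommand{\D}{{\bf D}}
\newcommand{\G}{{\bf G}}
\newcommand{\J}{{\bf J}}
\newcommand{\K}{{\bf K}}
\newcommand{\M}{{\bf M}}
\newcommand{\LG}{{\bf LG}}
\newcommand{\LV}{{\bf LV}}
\newcommand{\sti}{{\sf in}}
\newcommand{\sto}{{\sf out}}
\newcommand{\acc}{{\sf acc}}
\newcommand{\rej}{{\sf rej}}

\begin{document}

\title{\bf On the decidability of pseudovarieties\\ of the form $\V*\D$ and $\V*\G$}
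\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a pseudovariety $\V$ of $\cal J$-trivial monoids, defined by finitely many ordinary identities, whose semidirect products $\V*\D$ and $\V*\G$ with the pseudovarieties of definite semigroups and of groups are undecidable. So is $\V*\W$ for every pseudovariety $\W$ of local groups that contains a non-trivial group or a non-trivial right zero semigroup. The construction also answers two questions recorded by Almeida: no algorithm decides whether a finite set of identities defines a local pseudovariety, and the operator $\M$ of adjoining identity elements does not preserve decidability.
\end{abstract}

\section{Introduction}

A \emph{pseudovariety} is a class of finite semigroups, or of finite monoids, that is closed under division and finite direct products. The first thing one wants to know about such a class is whether it is \emph{decidable}, that is, whether membership in it can be tested. Ever since the Krohn--Rhodes theorem, this has been asked above all of semidirect products $\V*\W$. The two right-hand factors that are best understood are the pseudovariety $\D$ of definite semigroups and the pseudovariety $\G$ of groups.

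Let $\V$ be a decidable pseudovariety of monoids. Then $\V*\D$ is decidable if $\V$ is \emph{local}, or if it contains the Brandt monoid $B_2^1$~\cite{Straubing,Tilson}, or if its pointlike sets are computable~\cite{Steinberg}. Costa, Nogueira and Teixeira~\cite{CNT} proved that $\kappa$-reducibility, the main ingredient of the notion of tameness of Almeida and Steinberg~\cite{AS}, passes from $\V$ to $\V*\D$. As for $\V*\G$, Ash's theorem~\cite{Ash} implies that it is decidable when $\V$ is local~\cite{HMPR}.

Each of these results asks for more than the decidability of $\V$, and some extra hypothesis is necessary. The semidirect product does not preserve decidability~\cite{Rhodes,AuSt}, and Auinger~\cite{Auinger} found a decidable $\V$ whose global $g\V$, the pseudovariety of categories that governs $\V*\D$, is undecidable. One may still hope for a general theorem when $\V$ is given in the most concrete way, by a finite list of identities. We know of no earlier example that rules this out for $\D$ or for $\G$. Nor was it known whether locality, which is the usual way to compute both products, can be recognized from such a list. Almeida's survey~\cite[Section~4]{Almeida25} records this problem for finite bases of computable pseudoidentities, and expects a negative answer.

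In this paper we settle these questions. We write down a finite set of ordinary identities that defines a pseudovariety $\V$ of $\cal J$-trivial monoids with the following property: $\V*\W$ is undecidable for \emph{every} pseudovariety $\W$ of local groups that contains a non-trivial group or a non-trivial right zero semigroup (Theorem~\ref{theo:main}). This covers $\D$, all the $\D_k$, $\G$, every non-trivial pseudovariety of groups, and $\LG$ itself. In particular, in the results above, tameness and locality cannot be traded for a finite basis. We then show that locality is undecidable, already for finite sets of ordinary identities (Theorem~\ref{theo:local}). Finally, we give a finitely based pseudovariety of semigroups $\U$ such that the pseudovariety $\M\U$, generated by the monoids $S^1$ with $S\in\U$, is undecidable (Theorem~\ref{theo:M}). Whether $\M$ preserves decidability is another problem from~\cite[Section~3]{Almeida25}.

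The simulation of machines by semigroup identities goes back to Murski\u{\i}~\cite{Murskii}, and its use for pseudovarieties to Albert, Baldinger and Rhodes~\cite{ABR}; see~\cite{KS} for a survey. We borrow from this tradition the use of recursively inseparable sets and of words that avoid high powers. Our test monoids are relatives of the monoids of words of Perkins~\cite{Perkins}, and the proof of Theorem~\ref{theo:M} is close in spirit to the undecidability of a join with commutative semigroups proved in~\cite{ABR}. What we add is a simulation that withstands both the erasure and the repetition of letters, and whose intermediate steps are not paths of a fixed graph with two vertices. Erasure comes with monoids. Repetition is what hides the computation from groups.

\section{Preliminaries}

Undefined notions about finite semigroups can be found in~\cite{Almeida95,RS}, and those about words in~\cite{Lothaire}.

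\subsection{Words}

The length of a word $w$ is $|w|$, and $|w|_x$ is the number of occurrences of the letter $x$ in $w$. A word is \emph{plain} if no two consecutive letters are equal. We denote by $\approx$ the congruence generated by the relations $xx=x$, where $x$ is a letter. Every word $w$ is equivalent to a unique plain word $\overline w$. If $u$ is a factor of $w$, then $\overline u$ is a factor of $\overline w$. We shall use the following observation several times:
\begin{equation}\label{eq:powers}
\parbox{0.85\textwidth}{if $w$ involves at least two letters, then $\overline{w^k}$ has a factor $v^k$, where $v$ is $\overline w$ or $\overline w$ without its last letter.}
\end{equation}

Define words over $\{a,b,c\}$ by
$$\alpha_0=ab,\qquad \beta_0=acb,\qquad \alpha_{m+1}=\alpha_m\beta_m,\qquad \beta_{m+1}=\beta_m\alpha_m.$$
They are plain, begin with $a$ and end with $b$. Moreover $\alpha_m\neq\beta_m$, as their second letters differ. We write $\alpha'_m$ and $\beta'_m$ for their copies over $\{a',b',c'\}$.

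\begin{lemma}\label{lemma:TM}
Let $m\geq0$.
\begin{enumerate}
\item Neither $\alpha_m^2$ nor $\beta_m^2$ has a non-empty factor $w^4$.
\item If $yz\approx\alpha_m$ and $zy\approx\beta_m$, then $m\geq1$, $y\approx\alpha_{m-1}$ and $z\approx\beta_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the Thue--Morse substitution $0\mapsto01$, $1\mapsto10$. The words $\alpha_m^2$ and $\beta_m^2$ are the images of $\mu^m(00)$ and $\mu^m(11)$ under $0\mapsto ab$, $1\mapsto acb$. Both of the latter words are factors of $\mu^{m+3}(0)$, so they are cube-free by Thue's theorem~\cite[Chapter~2]{Lothaire}. If $w^4$ were a factor of $\alpha_m^2$ or $\beta_m^2$, then $w$ would contain $a$, say $w=w'aw''$, and $(aw''w')^3a$ would be a factor too. Since $a$ marks the beginning of the blocks $ab$ and $acb$, this would give a cube in $\mu^m(00)$ or $\mu^m(11)$. This proves $(a)$.

For $(b)$, we may assume that $y$ and $z$ are plain. They are non-empty because $\alpha_m\ne\beta_m$, so each of them begins with $a$ and ends with $b$. Hence $yz=\alpha_m$ and $zy=\beta_m$. Comparing lengths gives $m\geq1$. The rotations of $\alpha_m$ by $|y|$ letters and by $|\alpha_{m-1}|$ letters both produce $\beta_m$. By $(a)$, the word $\beta_m$ is not a proper power, so $|y|=|\alpha_{m-1}|$.
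\end{proof}

\subsection{Identities, semidirect products and locality}

Say that a language $L\subseteq A^*$ is \emph{closed} under an identity $u=v$ if
$$s\,\theta(u)\,t\in L\iff s\,\theta(v)\,t\in L$$
for all $s,t\in A^*$ and all substitutions $\theta$ of words of $A^*$, possibly empty, for the variables. This happens exactly when the syntactic monoid of $L$ satisfies $u=v$.

We denote by $\J$ the pseudovariety of $\cal J$-trivial monoids. A finite semigroup $T$ lies in $\D$, in $\K$ or in $\LG$ if, respectively, each of its idempotents $\varepsilon$ is a right zero, is a left zero, or is such that $\varepsilon T\varepsilon$ is a group. The pseudovariety $\D_k$ is defined by $yx_1\cdots x_k=x_1\cdots x_k$.

If a semigroup $T$ acts on the left of $M$ by endomorphisms, the \emph{semidirect product} $M*T$ is the set $M\times T$ with the product $(m,t)(m',t')=(m\cdot{}^{t}m',tt')$. The pseudovariety $\V*\W$ consists of the divisors of the products $M*T$ with $M\in\V$ and $T\in\W$.

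A finite category $C$ \emph{divides} a monoid $M$ if one can assign to each arrow $x$ a non-empty set $\varphi(x)\subseteq M$ so that $1\in\varphi(x)$ for identity arrows, $\varphi(x)\varphi(y)\subseteq\varphi(xy)$ whenever $xy$ is defined, and distinct coterminal arrows receive disjoint sets. The \emph{global} $g\V$ consists of the finite categories that divide a member of $\V$. Notice that if $\V$ satisfies $u=v$, and an assignment of arrows of $C\in g\V$ to the variables makes $u$ and $v$ coterminal paths, then these paths have the same value in $C$.

The pseudovariety $\V$ is \emph{local} if $g\V$ contains every finite category whose monoids of loops lie in $\V$. Suppose that $\V$ is non-trivial. Tilson's delay theorem~\cite{Tilson} states that a finite semigroup $S$ lies in $\V*\D$ if and only if a certain category, computable from $S$, lies in $g\V$. Moreover, $\V$ is local if and only if $\V*\D$ is the class $\LV$ of all finite semigroups $S$ such that $\varepsilon S\varepsilon\in\V$ for all idempotents $\varepsilon$~\cite{Tilson}.

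\subsection{Register machines}\label{subsection:machines}

We fix disjoint recursively enumerable sets $P,Q\subseteq\N$ that are \emph{recursively inseparable}: no recursive set contains $Q$ and is disjoint from $P$.

A register machine has finitely many states and finitely many registers holding natural numbers. Each non-halting state carries one instruction, of one of two types: add $1$ to register $j$ and go to a given state; or go to a given state if register $j$ holds $0$, and otherwise subtract $1$ from it and go to another given state. These machines compute all partial recursive functions~\cite{Minsky}. So we may fix one with registers numbered $3,\ldots,r$, initial state $p_0$ and halting states $\acc$ and $\rej$, which behaves as follows when started with $n$ in register $3$ and $0$ in the others. If $n\in P$, it halts in $\acc$ with $0$ in all registers. If $n\in Q$, it halts in $\rej$. All the states of this machine, including $\acc$ and $\rej$, will be called \emph{working states}.

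\section{Undecidability of $\V*\D$ and $\V*\G$}

We shall code the configurations of the machine by words and its steps by identities. If $n\in P$, these identities will imply an identity $u_n=v_n$ between the first and the last configuration. Both $u_n$ and $v_n$ can be read as paths in a graph with two vertices, whereas the words in between cannot. This allows a finite semigroup $S_n$, which only evaluates paths, to test the outcome of the computation without containing any record of it.

\subsection{Initial considerations}

We add two states $\sti$ and $\sto$, and three registers: register $0$ is a flag, register $1$ keeps the input and register $2$ is a clock. A \emph{configuration} is a tuple $(p;m_0,\ldots,m_r)$, where $p$ is a state and $m_j\in\N$. Configurations are transformed by the following \emph{rules}, in which the $x_i$ range over $\N$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
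\item $(\sti;x_0,x_1,0,0,0,\ldots,0)\to(p_0;x_0+1,x_1,0,x_1,0,\ldots,0)$.
\item Each instruction on register $j$ gives one or two rules that change the state as prescribed. Entry $j$ changes by $x_j\to x_j+1$ for an addition, and by $0\to0$ or $x_j+1\to x_j$ for the two branches of a test. Entry $2$ changes by $x_2\to x_2+1$, and every other entry $i$ is $x_i$ on both sides.
\item $(\acc;x_0,x_1,x_2+1,0,\ldots,0)\to(\acc;x_0,x_1,x_2,0,\ldots,0)$.
\item $(\acc;x_0+1,x_1,0,0,\ldots,0)\to(\sto;x_0,x_1,0,0,\ldots,0)$.
\end{enumerate}
The two sides of each rule involve the same variables. Each entry is of the form $0$, $x_i$ or $x_i+1$. The variable $x_0$ always occurs in entry $0$ and nowhere else. A configuration has at most one successor and finitely many predecessors. Put
$$\gamma_n=(\sti;0,n,0,\ldots,0)\quad\mbox{and}\quad\gamma'_n=(\sto;0,n,0,\ldots,0),$$
and let $R_n$ be the set of configurations that can be reached from $\gamma_n$ by applying the rules in either direction.

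\begin{lemma}\label{lemma:runs}
If $n\in P$, then $\gamma'_n\in R_n$. If $n\in Q$, then $R_n$ is finite, and each of its elements other than $\gamma_n$ has a working state and has $1$ in register $0$.
\end{lemma}

\begin{proof}
If $n\in P$, apply (R1), run the machine, empty the clock with (R3) and apply (R4).

Let $n\in Q$. Then $\gamma_n$ leads to a configuration $\delta$ with state $\rej$, which has no successor. As successors are unique, $R_n$ is the set of configurations that lead to $\delta$. None of them has state $\acc$ or $\sto$. So a sequence of steps ending in $\delta$ consists of steps (R2), possibly preceded by one step (R1). Its length is at most $1$ plus the value of the clock in $\delta$, whence $R_n$ is finite. The steps (R2) do not change registers $0$ and $1$, which hold $1$ and $n$ in $\delta$. It follows that $\gamma_n$ is the only element of $R_n$ with state $\sti$.
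\end{proof}

\subsection{The code of a configuration}

Let $d=2r+2$ and $\ell=5d+1$. Let $X$ be the alphabet consisting of all the states and of the letters $o,e,a,b,c,s_1,\ldots,s_\ell$, and put $A=X\cup\{a',b',c'\}$. Fix a word
$$h=h_1\,e\,h_2\,e,$$
where $h_2$ lists the working states, once each, and $h_1$ lists the remaining letters of $X\setminus\{e\}$, once each and beginning with $o$.

\begin{definition}
For a state $p$ and words $w_1,\ldots,w_d$, let
$$[p;w_1,\ldots,w_d]=h^4\,p\,\Bigl(\,\prod_{i=1}^{5d}h\,s_i\,w_i^2\Bigr)\,h\,s_\ell,$$
where the indices of the $w_i$ are read modulo $d$. The \emph{code} of a configuration $\gamma=(p;m_0,\ldots,m_r)$ is the word
$$[\gamma]=[p;\alpha'_{m_0},\beta'_{m_0},\alpha_{m_1},\beta_{m_1},\ldots,\alpha_{m_r},\beta_{m_r}]\in A^*.$$
\end{definition}

A code is a plain word, and it contains each of the two-letter words $po,es_1,\ldots,es_\ell$ exactly once.

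\begin{lemma}\label{lemma:fourth}
The only occurrence of a non-empty fourth power in a code is its prefix $h^4$. In particular, a code contains no non-empty fifth power.
\end{lemma}

\begin{proof}
Consider an occurrence of $w^4$ in $[\gamma]=[p;w_1,\ldots,w_d]$, with $w$ non-empty. Since $[\gamma]$ is plain, $|w|\geq2$. Every two-letter factor of $w^4$ occurs at least three times, so $w^4$ contains none of $po,es_1,\ldots,es_\ell$. It therefore lies within one of the segments $h^4p$, $h$, $s_iw_i^2h$ and $s_\ell$.

No letter occurs four times in $h$ or in $s_\ell$. The letters $s_i$ and $o$ occur fewer than four times in $s_iw_i^2h$, so a fourth power in that segment lies in $w_i^2$ or in $h$, and Lemma~\ref{lemma:TM}$(a)$ excludes the former. Thus $w^4$ lies in $h^4p$.

The word $w$ contains a letter $x\ne e$. As $x$ occurs at most five times in $h^4p$, it occurs once in $w$. Its first two occurrences in $w^4$ are consecutive occurrences in $h^4$, so $|w|=|h|$. Finally, $w^4$ does not reach the last letter of $h^4p$, because $p\neq o$.
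\end{proof}

For a word $w$ over any alphabet containing $X$, let $w^\sharp$ be obtained from $w$ by replacing each occurrence of each $x\in X$ with $x^5$. The next lemma describes all the ways in which the words used in our identities can be matched against a code. Call a word \emph{visible} in $\gamma$ if it is a factor of some word equivalent to $[\gamma]$. By~\eqref{eq:powers} and Lemma~\ref{lemma:fourth},
\begin{equation}\label{eq:fifth}
\mbox{if $w^5$ is visible in $\gamma$, then $w$ involves at most one letter.}
\end{equation}

\begin{lemma}\label{lemma:rigid}
Let $\gamma$ be a configuration and let $\theta$ be a substitution with values in $A^*$.
\begin{enumerate}
\item If $\theta\bigl((h^4)^\sharp\bigr)$ is visible in $\gamma$, then either $\theta(X)\subseteq y^*$ for some letter $y$, or $\theta(x)\approx x$ for all $x\in X$.
\item Let $u=[p;w_1,\ldots,w_d]^\sharp$, where the $w_i$ are arbitrary words, and suppose that $\theta(u)$ is visible in $\gamma$. Write $[\gamma]=[q;\bar w_1,\ldots,\bar w_d]$ as in the definition of the code. Then one of the following holds:
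\begin{enumerate}[label=$(\roman*)$]
\item $\theta$ maps all the letters of $u$ into $y^*$, for a single letter $y$;
\item $p=q$, $\theta(x)\approx x$ for all $x\in X$, and $\theta(w_i)\approx\bar w_i$ for all $i$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ By~\eqref{eq:fifth}, each $\theta(x)$ with $x\in X$ involves at most one letter. Hence $\theta(w^\sharp)\approx\theta(w)$ for all $w$, and each position of $h$ contributes at most one letter to $\overline{\theta(h)}$. Suppose that $\theta(h)$ involves at least two letters. By~\eqref{eq:powers} and Lemma~\ref{lemma:fourth}, the word $\overline{\theta(h)}$ begins with $h$. Since its length is at most $|h|$, it equals $h$, and $\theta(x)\approx x$ for all $x\in X$.

$(b)$ Apply $(a)$. In the first case $\theta(hs_i)\approx\theta(h)$ for all $i$, so the fifth power of
$$\theta(h)\theta(w_1)^2\cdots\theta(h)\theta(w_d)^2$$
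is visible in $\gamma$. By~\eqref{eq:fifth}, this gives $(i)$.

In the second case $\overline{\theta(u)}$ is a factor of $[\gamma]$ that begins with $h^4p$. It is therefore a prefix, and $p=q$. It contains the factors $es_1,\ldots,es_\ell$, which occur only once in $[\gamma]$. Comparing what lies between them, we get
$$s_i\,\theta(w_i)^2\,h\approx s_i\,\bar w_i^2\,h\qquad(1\leq i\leq d).$$
Let $v=\overline{\theta(w_i)}$. Then $\overline{v^2}$ is the word $\bar w_i^2$, possibly preceded by $s_i$ and possibly followed by $o$. In particular $v$ involves at least two letters, so the first letter of $\overline{v^2}$ occurs again in that word, and so does the last one. As $s_i$ and $o$ do not occur in $\bar w_i$, we conclude that $\overline{v^2}=\bar w_i^2$. Thus $v$ begins and ends with different letters, so $v^2=\bar w_i^2$ and $v=\bar w_i$.
\end{proof}

\subsection{Definition of the pseudovariety $\V$}

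Take new letters $y_i,z_i$ for $0\le i\le r$. With a side $(p;\epsilon_0,\ldots,\epsilon_r)$ of a rule we associate the word $[p;w_1,\ldots,w_d]^\sharp$, where
$$(w_{2j+1},w_{2j+2})=
\begin{cases}
(\alpha_0,\beta_0)&\mbox{if }\epsilon_j=0,\\
(y_i,z_i)&\mbox{if }\epsilon_j=x_i,\\
(y_iz_i,z_iy_i)&\mbox{if }\epsilon_j=x_i+1.
\end{cases}$$
Each rule thus becomes an identity, in which all letters, including those of $X$, are regarded as variables. Its two sides involve the same letters.

\begin{definition}
Let $\Sigma$ be the finite set of identities associated with the rules. Let $\E$ be the pseudovariety of monoids defined by $\Sigma$, and let $\V$ be the one defined by $\Sigma$ together with
\begin{equation}\label{eq:J}
x^5=x^6\quad\mbox{and}\quad(xy)^5=(yx)^5.
\end{equation}
\end{definition}

The identities~\eqref{eq:J} force a finite monoid to be $\cal J$-trivial, so $\V\subseteq\E\cap\J$. Put
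$$u_n=[\gamma_n]^\sharp,\qquad v_n=[\gamma'_n]^\sharp,\qquad L_n=\{w\in A^*: w\approx[\gamma]\mbox{ for some }\gamma\in R_n\},$$
and let $\eta_n:A^*\to M_n$ be the syntactic homomorphism of $L_n$.

\begin{proposition}\label{prop:simulation}
If $n\in P$, then $u_n=v_n$ is a consequence of $\Sigma$. If $n\in Q$, then $M_n$ is a finite monoid with zero that belongs to $\V$.
\end{proposition}

\begin{proof}
Suppose that a rule transforms $\gamma$ into $\gamma'$, with $x_i$ taking the value $m_i$. In the associated identity, substitute $\alpha_{m_i}^\sharp,\beta_{m_i}^\sharp$ for $y_i,z_i$ when $i\geq1$, and $\alpha'_{m_0},\beta'_{m_0}$ for $y_0,z_0$. The result is $[\gamma]^\sharp=[\gamma']^\sharp$. The first assertion now follows from Lemma~\ref{lemma:runs}.

Let $n\in Q$. Since $R_n$ is finite, $L_n$ is regular, and there are words that are not factors of any element of $L_n$. So $M_n$ is finite and has a zero, which is not in $\eta_n(L_n)$. By~\eqref{eq:fifth}, the language $L_n$ is closed under the identities~\eqref{eq:J}.

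Now let $u$ and $v$ be the sides of an identity of $\Sigma$, in either order, and suppose that $s\theta(u)t\approx[\gamma]$ with $\gamma\in R_n$. We apply Lemma~\ref{lemma:rigid}$(b)$. In case $(i)$ we have $\theta(u)\approx\theta(v)$, because $u$ and $v$ involve the same letters. So $s\theta(v)t\in L_n$.

In case $(ii)$ we have $\theta(u)\approx[\gamma]$, whence $s\in o^*$ and $t\in s_\ell^*$. Let $x_i$ be a variable of the rule. It occurs on the side that corresponds to $u$, in an entry $x_i$ or $x_i+1$. Using Lemma~\ref{lemma:TM}$(b)$ for an entry $x_i+1$, we find a unique $m_i\in\N$ such that $\theta(y_i)\approx\alpha_{m_i}$ and $\theta(z_i)\approx\beta_{m_i}$, with primes if $i=0$. For these values of the variables, that side of the rule is $\gamma$. Let $\gamma'$ be the other side. Then $\gamma'\in R_n$ and $s\theta(v)t\approx\theta(v)\approx[\gamma']$. Hence $L_n$ is closed under $\Sigma$.
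\end{proof}

\subsection{Definition of the semigroups $S_n$}

Let $\Gamma$ be the graph with vertices $1$ and $2$ whose set $B$ of edges consists of:
\begin{itemize}
\item a loop $x$ for each $x\in A\setminus\{e\}$, placed at $2$ if $x$ is a working state and at $1$ otherwise;
\item a loop $i_1$ at $1$ and a loop $i_2$ at $2$;
\item an edge $f$ from $1$ to $2$ and an edge $g$ from $2$ to $1$.
\end{itemize}
Let $\lambda:B^*\to A^*$ be the homomorphism that fixes the letters of $A\setminus\{e\}$, erases $i_1$ and $i_2$, and maps $f$ and $g$ to $e$. Consider the language
$$K_n=\{w\in B^+:\mbox{$w$ is a path of $\Gamma$ starting at $1$, and }\lambda(w)\approx[\gamma_n]\}.$$
It is regular, and its syntactic semigroup $S_n$ can be computed from $n$.

\begin{proposition}\label{prop:reject}
Let $T$ be a two-element right zero semigroup or a cyclic group of prime order. If $n\in Q$, then $S_n$ divides a semidirect product $M*T$ with $M\in\V$.
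\end{proposition}

\begin{proof}
If $w$ is a path, then no working state is followed by $o$ in $\lambda(w)$. On the other hand, by Lemma~\ref{lemma:runs}, this does happen in $[\gamma]$ for every $\gamma\in R_n\setminus\{\gamma_n\}$. Therefore $K_n$ is the set of paths $w$ starting at $1$ such that $\lambda(w)\in L_n$.

We let $T$ act on the right of a set $\Omega$ containing $1$ and $2$, and choose for each edge $x$ an element $\tau_x\in T$ that takes the origin of $x$ to its end. If $T$ is a right zero semigroup, it acts by constant maps on $\Omega=\{1,2\}$. If $T=\Z/p\Z$, it acts by translations on $\Omega=\Z/p\Z$. The monoid $M=M_n^\Omega$ belongs to $\V$ by Proposition~\ref{prop:simulation}, and $T$ acts on it by $({}^tF)(q)=F(q\cdot t)$.

Define $\varphi:B^+\to M*T$ by $\varphi(x)=(F_x,\tau_x)$, where $F_x(q)=\eta_n(\lambda(x))$ if $q$ is the origin of $x$, and $F_x(q)=0$ otherwise. If $\varphi(w)=(F,t)$, then $F(1)$ equals $\eta_n(\lambda(w))$ when $w$ is a path starting at $1$, and equals $0$ otherwise. So $w\in K_n$ if and only if $F(1)\in\eta_n(L_n)$. Thus $\varphi$ recognizes $K_n$.
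\end{proof}

\subsection{Proof that $\V*\D$ and $\V*\G$ are undecidable}

It remains to deal with the inputs that the machine accepts.

\begin{proposition}\label{prop:accept}
If $n\in P$, then $S_n\notin(\E\cap\J)*\LG$.
\end{proposition}

\begin{proof}
Suppose otherwise. Then $K_n$ is recognized by a homomorphism $\varphi:B^+\to M*T$ with $M\in\E\cap\J$ and $T\in\LG$. Write $\varphi(w)=(m(w),t(w))$, and choose $k\geq2$ such that all $k$-th powers in $M$ and in $T$ are idempotent. Put $\iota_j=i_j^k$, and define paths of $\Gamma$ by
\begin{gather*}
\tilde x=(\iota_j\,x\,\iota_j)^k\quad\mbox{for each $x\in A\setminus\{e\}$ that is a loop at $j$,}\\
\tilde f=\iota_1f\iota_2,\qquad
\tilde g=\iota_2g\iota_1\,(\tilde f\,\iota_2g\iota_1)^{k-1}.
\end{gather*}
We call them \emph{long edges}. Each has the same origin and end as the edge after which it is named.

The elements $\varepsilon_j=t(\iota_j)$ are idempotents, and $\varepsilon_jT\varepsilon_j$ is a group. Hence $t(\tilde x)=\varepsilon_j$ for a loop $x$ at $j$, and $t(\tilde f\tilde g)=\varepsilon_1$. Put $\rho_1=\varepsilon_1$ and $\rho_2=t(\tilde f)$. It follows that $\rho_i\,t(\pi)=\rho_j$ for every long edge $\pi$ from $i$ to $j$. For such a long edge, let $\psi(\pi)={}^{\rho_i}m(\pi)$. Then every closed path $\pi_1\cdots\pi_N$ at $1$ made of long edges satisfies
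\begin{equation}\label{eq:value}
\varphi(\iota_1\pi_1\cdots\pi_N)=\bigl(m(\iota_1)\,\psi(\pi_1)\cdots\psi(\pi_N),\ \rho_1\bigr).
\end{equation}

Consider the idempotent $\zeta=\bigl(\psi(\tilde f)\psi(\tilde g)\bigr)^k$ of $M$. Since $M$ is $\cal J$-trivial,
$$\zeta\,\psi(\tilde f)=\zeta=\psi(\tilde g)\,\zeta.$$
So the path $\hat f=(\tilde f\tilde g)^k\tilde f$ from $1$ to $2$ and the path $\hat g=\tilde g(\tilde f\tilde g)^k$ from $2$ to $1$ contribute the same factor $\zeta$ to the product in~\eqref{eq:value}.

In $u_n$ and in $v_n$, replace each letter $x\neq e$ with $\tilde x$. Replace each factor $e^5$ with $\hat f$ or $\hat g$, according to whether it comes from the first or the second $e$ of a copy of $h$. This yields two closed paths $\hat u$ and $\hat v$ at $1$, because $\sti$ and $\sto$ are loops at $1$. Moreover $\lambda(\hat u)\approx[\gamma_n]$ and $\lambda(\hat v)\approx[\gamma'_n]$, so
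$$\iota_1\hat u\in K_n\quad\mbox{and}\quad\iota_1\hat v\notin K_n.$$
Let $\xi:A^+\to M$ map $e$ to $\zeta$ and every other letter $x$ to $\psi(\tilde x)$. By~\eqref{eq:value},
$$\varphi(\iota_1\hat u)=\bigl(m(\iota_1)\xi(u_n),\rho_1\bigr)\quad\mbox{and}\quad\varphi(\iota_1\hat v)=\bigl(m(\iota_1)\xi(v_n),\rho_1\bigr).$$
These are equal, since $M$ satisfies $u_n=v_n$ by Proposition~\ref{prop:simulation}. This contradicts the choice of $\varphi$.
\end{proof}

Putting the last two propositions together, we reach our principal result.

\begin{theorem}\label{theo:main}
The pseudovariety $\V$ consists of $\cal J$-trivial monoids and is defined by finitely many identities. For every pseudovariety $\W\subseteq\LG$ that is not contained in $\K$, the pseudovariety $\V*\W$ is undecidable. More generally, so is every pseudovariety between $\V*\W$ and $(\E\cap\J)*\LG$.
\end{theorem}

\begin{proof}
All the idempotents of a member of $\LG$ lie in its minimal ideal. If that ideal is a left zero semigroup, the semigroup belongs to $\K$. Hence $\W$ contains a two-element right zero semigroup or a cyclic group of prime order. For a pseudovariety $\U$ in the stated interval, the set $\{n:S_n\in\U\}$ contains $Q$ by Proposition~\ref{prop:reject}, and is disjoint from $P$ by Proposition~\ref{prop:accept}. It is therefore not recursive.
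\end{proof}

\begin{corollary}
The pseudovarieties $\V*\D$, $\V*\D_k$ for $k\geq1$, $\V*\G$ and $\V*\LG$ are undecidable, and so is the global $g\V$.
\end{corollary}

\begin{proof}
The assertion about $g\V$ follows from the one about $\V*\D$ and the delay theorem.
\end{proof}

\section{Locality and the operator $\M$}

The identities $\Sigma$ and the languages $L_n$ serve again for the two remaining problems. The letters $a',b',c'$ of register $0$, which have played no part so far, are needed here.

\subsection{Undecidability of locality}

Let $\E_n$ be the pseudovariety of monoids defined by $\Sigma\cup\{u_n=v_n\}$. If $n\in P$, then $\E_n=\E$ by Proposition~\ref{prop:simulation}. The next proof uses Tilson's consolidation of a category~\cite{Tilson}.

\begin{proposition}\label{prop:Elocal}
The pseudovariety $\E$ is local.
\end{proposition}

\begin{proof}
Let $C$ be a finite category whose monoids of loops lie in $\E$. Let $M$ be the monoid formed by the arrows of $C$, a zero and a new identity $1$, in which all undefined products of arrows are $0$. Then $C$ divides $M$: assign to each arrow the arrow itself, together with $1$ in the case of an identity arrow. So it suffices to prove that $M$ satisfies $\Sigma$.

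Let $u$ and $v$ be the sides of an identity of $\Sigma$, in either order, and let $\theta$ be an evaluation in $M$ with $\theta(u)\neq0$. Call a letter \emph{good} if its value is a loop or $1$. If $u$ has a factor $xwx$ in which all the letters of $w$ are good, then $x$ is good. The letters of $X$ are good, since their squares occur in $u$. If $x_i$ is a variable of the rule, then either $y_i^2$ and $z_i^2$ occur in $u$, or $u$ has a factor
$$(y_iz_i)^2\,w\,(z_iy_i)^2\qquad\mbox{with }w\in X^*.$$
In the latter case $z_i$ is good because of the factor $z_iwz_i$, and then $y_i$ is good because of $y_iz_iy_i$.

Thus all the letters of $u$, which are also those of $v$, are good. Since $\theta(u)\ne0$, the values other than $1$ are loops at a single object. The monoid of loops at that object satisfies $u=v$, so $\theta(u)=\theta(v)$.
\end{proof}

\begin{proposition}\label{prop:notlocal}
If $n\in Q$, then $\E_n$ is not local.
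\end{proposition}

\begin{proof}
Let $\Delta$ be the graph with vertices $1$ and $2$ in which the letters of $X$ are loops at $1$, the letter $a'$ goes from $1$ to $2$, the letter $c'$ is a loop at $2$, and $b'$ goes from $2$ to $1$. Let $C$ be the finite category obtained from the paths of $\Delta$ by identifying coterminal paths with the same image under $\eta_n$.

The words $u_n$ and $v_n$ are closed paths at $1$. By Lemma~\ref{lemma:runs} we have $u_n\in L_n$ and $v_n\notin L_n$, so they have different values in $C$. Hence $C\notin g\E_n$.

The monoids of loops of $C$ embed in $M_n$, so they satisfy $\Sigma$. It remains to check that they satisfy $u_n=v_n$. Let $\theta$ map every letter of $A$ to a closed path at a fixed vertex $j$. If neither $\theta(u_n)$ nor $\theta(v_n)$ is visible in an element of $R_n$, both are mapped to zero by $\eta_n$. Otherwise we apply Lemma~\ref{lemma:rigid}$(b)$. In case $(i)$ we have $\theta(u_n)\approx\theta(v_n)$, and these words again have the same image.

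Case $(ii)$ cannot occur. Indeed, the configuration involved would have state $\sti$ or $\sto$, so it would be $\gamma_n$. We would then have $\theta(o)\approx o$, so that $j=1$, and
$$\theta(a')\theta(b')\approx a'b',\qquad\theta(a')\theta(c')\theta(b')\approx a'c'b'.$$
As $\theta(a')$ and $\theta(b')$ are closed paths at $1$, the first relation forces one of them to be $a'b'$. This contradicts the second relation.
\end{proof}

The set of all $n$ for which $\E_n$ is not local thus contains $Q$ and is disjoint from $P$. Each $\E_n$ contains the two-element semilattice, and so is non-trivial. This gives the following result.

\begin{theorem}\label{theo:local}
No algorithm decides, given a finite set of identities, whether the pseudovariety of monoids that it defines is local. Equivalently, no algorithm decides whether this pseudovariety is a solution of the equation ${\bf X}*\D={\bf LX}$.
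\end{theorem}

\subsection{Undecidability of $\M\U$}

For a pseudovariety of semigroups $\U$, the pseudovariety $\M\U$ is generated by the monoids $S^1$ with $S\in\U$. Given an identity whose sides involve the same letters, a \emph{deletion} of it is obtained by erasing some, possibly none but not all, of these letters on both sides. If $\U$ satisfies all the deletions of an identity, then $\M\U$ satisfies that identity.

Let $\U$ be the pseudovariety of \emph{semigroups} defined by the following finite list:
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item the identities obtained from those of $\Sigma$ by erasing a subset, possibly empty, of $\{y_0,z_0\}$;
\item the identities obtained from $(h^4\,\sti)^\sharp=(h^4\,\sto)^\sharp$ by erasing a non-empty proper subset of $X$.
\end{enumerate}
Let $T_n$ be the syntactic monoid of the regular language
$$H_n=\{w\in A^*: w\approx[\gamma_n]\mbox{ and }|w|_{c'}\leq10\}.$$
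It can be computed from $n$. Observe that a code has $10$ occurrences of $c'$ if register $0$ holds $0$, and $20$ if it holds $1$.

\begin{proposition}
If $n\in P$, then $T_n\notin\M\U$. If $n\in Q$, then $T_n\in\M\U$.
\end{proposition}

\begin{proof}
Let $n\in P$ and consider the deletion of a set $Y$ of letters from $u_n=v_n$. The words $u_n$ and $v_n$ differ only in the state that follows $(h^4)^\sharp$. So the deletion is trivial if $X\subseteq Y$, and it follows from (U2) if $Y\cap X$ is a non-empty proper subset of $X$.

Suppose that $Y\subseteq\{a',b',c'\}$, and erase $Y$ throughout the derivation of $u_n=v_n$ given in the proof of Proposition~\ref{prop:simulation}. Only the words substituted for $y_0$ and $z_0$ are affected. Each step therefore becomes an instance of an identity (U1) under a non-erasing substitution.

Hence $\M\U$ satisfies $u_n=v_n$. As $u_n\in H_n$ and $v_n\notin H_n$, the monoid $T_n$ does not.

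Now let $n\in Q$. By Lemma~\ref{lemma:runs} and the observation above,
$$H_n=L_n\cap\{w\in A^*:|w|_{c'}\leq10\}.$$
So $T_n$ divides $M_n\times N^1$, where $N$ is the semigroup $\langle x\mid x^{11}=x^{12}\rangle$. We have $N\in\U$, because all sides of the identities (U1) and (U2) have length at least $11$.

The monoid $M_n$ satisfies $\Sigma$, and therefore (U1). An instance of (U2) is an instance of $(h^4\,\sti)^\sharp=(h^4\,\sto)^\sharp$ under a substitution that erases some letter of $X$. If one of its sides is visible in a configuration, Lemma~\ref{lemma:rigid}$(a)$ shows that all of $X$ is mapped into $y^*$ for one letter $y$, so the two sides are equivalent. Thus $L_n$ is closed under (U2), and $M_n\in\U$. It follows that $M_n\times N^1\in\M\U$.
\end{proof}

The inseparability of $P$ and $Q$ yields our last result.

\begin{theorem}\label{theo:M}
There is a pseudovariety of semigroups $\U$, defined by finitely many identities, such that $\M\U$ is undecidable. In particular, the operator $\M$ does not preserve decidability.
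\end{theorem}

\paragraph{Final remarks.}
The pseudovariety $\E*\D$ is decidable by Proposition~\ref{prop:Elocal}, and $\J*\D$ is decidable by Knast's theorem~\cite{Knast}. Yet $(\E\cap\J)*\D$ is undecidable by Theorem~\ref{theo:main}. So the pseudovarieties of monoids whose semidirect product with $\D$ is decidable do not form a class closed under intersection.

Our arguments say nothing about right-hand factors contained in $\K$. They also leave open the locality problem for a pseudovariety given by a finite generating monoid instead of a finite basis.

\end{document}
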